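\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\proof{\smallskip\noindent {\it Proof: \ }}
\def\endproof{\hfill$\square$\medskip}

\newcommand{\field}{{\bf k}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Star}{\operatorname{st}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}

\title{Lower bounds for homology manifolds without Lefschetz elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The face numbers of homology spheres and homology manifolds over an arbitrary field are studied. It is proved that for every $j$, the $j$-th generalized lower bound inequality holds in all sufficiently large dimensions, together with its refinement by Betti numbers predicted by Kalai's manifold $g$-conjecture. The bound on the dimension depends neither on the field nor on the number of vertices. K\"uhnel's inequalities, and the inequality $h_{j-1}\leq h_j$ for doubly Cohen--Macaulay complexes, are obtained in the same range. No Lefschetz theorem is used. It is shown instead that the kernel of multiplication by a generic linear form is much smaller than its cokernel.
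\end{abstract}

\section{Introduction}

The $g$-theorem of Billera and Lee \cite{BL} and Stanley \cite{St80} characterizes the face numbers of simplicial polytopes. Its linear part consists of the generalized lower bound inequalities $h_{j-1}\leq h_j$ for $j\leq d/2$. The $g$-conjecture predicts the same answer for homology spheres over any field $\field$, and Kalai extended this prediction to homology manifolds \cite[Section 7]{N98}. Novik and Swartz \cite{NS-Gor} showed that the enumerative consequences of Kalai's conjecture follow once the face rings of the vertex links have Lefschetz elements over $\field$.

Lefschetz elements are known to exist in characteristic two, by the work of Papadakis and Petrotou \cite{PP}; see also \cite{KX}. This settles the $g$-conjecture for $\mathbb{Z}/2$-homology spheres, and in particular for triangulated spheres. Proofs for all fields were announced in \cite{Ad, APP}, but the later paper \cite{LNS} works in characteristic two, or in characteristic zero in the absence of $2$-torsion, and leaves general fields as a conjecture. In characteristic $p$, the method of \cite{PP} gives partial results in a range of degrees that shrinks as $p$ grows \cite{KLS}. The arguments of \cite{PP, KX, KLS} do not reach a general rational homology sphere, whose links may have torsion at every small prime. Apart from the announcements just mentioned, the only generalized lower bound inequalities we know of that are available over every field are those with $j\leq 2$. They come from rigidity theory \cite{Ka87, Fog, Ne08, NS-Soc, Mu}.

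Our main result, Theorem \ref{main}, proves the $j$-th inequality over every field, for every $j$, provided the dimension is large compared with $j$. This falls short of the full conjecture in two ways. We reach only the degrees $j$ up to about $\log d/(2\log\log d)$ rather than $d/2$, and we obtain Macaulay's nonlinear conditions only approximately.

Let $\Delta$ be a $(d-1)$-dimensional simplicial complex with vertex set $[n]$. For a face $\sigma$ we write
$$\Star\sigma=\{\tau : \sigma\cup\tau\in\Delta\}, \qquad
\lk\sigma=\{\tau\in\Star\sigma : \sigma\cap\tau=\emptyset\},$$
adding a subscript when the ambient complex is not $\Delta$. Let $f_i$ be the number of $i$-dimensional faces, and let $\beta_i=\dim_\field\tilde H_i(\Delta;\field)$. The Hilbert series of the face ring $\field[\Delta]$ is $\sum_i h_it^i/(1-t)^d$, and we set $g_i=h_i-h_{i-1}$. A {\em missing face} of a complex is a minimal non-face.

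A complex is {\em doubly Cohen--Macaulay} over $\field$ if it is Cohen--Macaulay and remains so, with the same dimension, after any one vertex is deleted. Every $\field$-homology sphere has this property, and the property passes to links.

\begin{definition}
A simplicial complex is {\bf locally doubly Cohen--Macaulay} over $\field$ if it is pure and the link of each vertex is doubly Cohen--Macaulay over $\field$.
\end{definition}

This class contains all doubly Cohen--Macaulay complexes and all $\field$-homology manifolds without boundary, orientable or not.

\begin{theorem}\label{main}
Let $\field$ be any field, let $j\geq 3$, and let $d\geq (10j)^{2j}$. If $\Delta$ is a $(d-1)$-dimensional complex with $n$ vertices that is locally doubly Cohen--Macaulay over $\field$, then
\begin{equation}\label{kalai}
g_j(\Delta)\geq \binom{d+1}{j}\,b_j, \qquad\mbox{where } b_j:=\sum_{i=1}^{j}(-1)^{j-i}\beta_{i-1},
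\end{equation}
and
\begin{equation}\label{kuehnel}
\binom{n-d+j-2}{j}\geq\binom{d+1}{j}\,\beta_{j-1}.
\end{equation}
\end{theorem}

For homology spheres, (\ref{kalai}) reads $h_{j-1}\leq h_j$. The same holds for doubly Cohen--Macaulay complexes, where the question is due to Bj\"orner and Swartz \cite{Sw06}. If $\Delta$ is a connected orientable homology manifold, then by \cite{Sch, NS-Gor} the Gorenstein quotient of an Artinian reduction of $\field[\Delta]$ has Hilbert function $h''_i=h_i-\binom{d}{i}b_i$ for $i<d$. Since $b_j+b_{j-1}=\beta_{j-1}$, inequality (\ref{kalai}) is equivalent to
$$h''_j-h''_{j-1}\geq\binom{d}{j-1}\beta_{j-1}.$$
This is the strengthened form of Kalai's inequality $h''_{j-1}\leq h''_j$ that Novik and Swartz derived from Lefschetz elements for the links. Inequality (\ref{kuehnel}) was conjectured for manifolds by K\"uhnel, see \cite{Lutz}. For an odd prime $p$, it concerns mod $p$ Betti numbers, which the characteristic two theory does not control even for PL manifolds.

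Suppose that $\field$ is infinite, let $\Theta=\{\theta_1,\ldots,\theta_d\}$ and $\omega$ be generic linear forms, and put $\field(\Delta)=\field[\Delta]/(\Theta)$. The usual route to $h_{j-1}\leq h_j$ is to show that $\omega:\field(\Delta)_{j-1}\to\field(\Delta)_j$ is injective. We make no such claim. What we prove is that any failure of injectivity is outweighed by the cokernel. Set
$$c_j:=4j\,(32j^2)^j.$$

\begin{theorem}\label{almost}
Let $j\geq 3$ and $d\geq 3j^2$. If $\Delta$ is a $(d-1)$-dimensional doubly Cohen--Macaulay complex over an infinite field $\field$, then the map $\omega:\field(\Delta)_{j-1}\to\field(\Delta)_j$ satisfies
$$\dim\ker\omega\leq\frac{c_j}{d-j+1}\,\dim\coker\omega.$$
\end{theorem}

Thus $g_j$ agrees with the Hilbert function of $\field(\Delta)/(\omega)$ in degree $j$ up to a factor $1-O_j(1/d)$, uniformly in $\Delta$ and $\field$. This is the approximate form of Macaulay's conditions mentioned above. Theorem \ref{almost} also determines the case of equality for rational homology spheres.

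\begin{corollary}\label{equality}
Let $j\geq 3$ and $d\geq(10j)^{2j}$, and let $\Delta$ be a $(d-1)$-dimensional homology sphere over a field of characteristic zero. If $g_j(\Delta)=0$, then $\Delta$ is the boundary of a $d$-dimensional homology ball that has no interior faces of dimension at most $d-j$.
\end{corollary}

Lower bounds on the $g$-numbers of spheres without large missing faces were proposed by Nevo \cite{Ne09} and studied recently by Novik and Zheng \cite{NZ}. For such complexes our proof shows that $g_j$ is at least a fixed fraction of $f_{j-1}$.

\begin{theorem}\label{missing}
Let $j\geq 3$ and $d\geq(10j)^{2j}$, and let $\Delta$ be a $(d-1)$-dimensional $\field$-homology manifold without boundary. If every missing face of $\Delta$ has at most $j+1$ vertices, then
$$g_j(\Delta)\geq\binom{d+1}{j}\,b_j+\frac{f_{j-1}(\Delta)}{8\,(32j^2)^j}.$$
\end{theorem}

The paper is organized as follows. In Section 2 we use the partition complex of Adiprasito and Yashfe \cite{AY} to reduce the theorems to a comparison of two vector spaces: a space $Z$ of local kernels and a space $L$ of local cokernels. In Section 3 we fill in all large missing faces of $\Delta$, as Murai and Nevo do in \cite{MN}, and then discard as many faces as possible while keeping the homology classes of the vertex links. This produces a complex $\Gamma$ with $\dim Z\leq jf_{j-1}(\Gamma)/(d-j+1)$. In Section 4 we show that $\dim L$ is at least a fraction of $f_{j-1}(\Gamma)$ that depends only on $j$. Section 5 combines the two estimates. The passage to a minimal object is inspired by Fogelsanger's minimal cycles \cite{Fog}, and the averaging over vertex orders by the work of Bagchi and Datta \cite{BD}.

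\section{Local kernels and cokernels}

In Sections 2--4, $\Delta$ is a $(d-1)$-dimensional locally doubly Cohen--Macaulay complex on $[n]$, and $2\leq j<d$. Extending the field changes neither this hypothesis nor the Betti numbers nor the generic ranks in Theorem \ref{almost}. We therefore assume that the $(d+1)n$ coefficients of $\theta_1,\ldots,\theta_d,\omega$ are algebraically independent over the original field.

For a complex $\Gamma$ on a subset of $[n]$, write $\field(\Gamma)=\field[\Gamma]/(\Theta)$, and let $K_a(\Gamma)$ be the $a$-th Koszul homology of $\field[\Gamma]$ with respect to the $d+1$ forms $\Theta,\omega$. In particular, $K_0(\Gamma)=\field[\Gamma]/(\Theta,\omega)$. For a set $G$, put $x_G=\prod_{i\in G}x_i$. We use three standard facts.

\begin{itemize}
\item[(F1)] The quotient of a face ring by $D$ generic linear forms is spanned, in each degree at most $D$, by squarefree monomials. Indeed, if $|G|\leq D$ and $i\in G$, then modulo these forms $x_i$ is a linear combination of the variables outside $G$. This allows one to enlarge the support of any monomial that is not squarefree.
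\item[(F2)] Eliminating $x_v$ by means of $\theta_1$ turns $\theta_2,\ldots,\theta_d$ and $\omega$ into generic forms $\Theta'$ and $\omega'$ in the other variables. It gives isomorphisms $\field(\Star_\Gamma v)\cong\field[\lk_\Gamma v]/(\Theta')$ that take $\omega$ to $\omega'$ and commute with restriction to subcomplexes.
\item[(F3)] Since $\lk v$ is doubly Cohen--Macaulay, the socle of $\field(\Star v)$ is concentrated in degree $d-1$, see \cite{Bac} and \cite[Section III.3]{St96}. Hence an element of $\field(\Star v)_{j-1}$ that annihilates $\field(\Star v)_{d-j}$ is zero.
\end{itemize}

The star of a nonempty face $\sigma\in\Delta$ is Cohen--Macaulay of dimension $d-1$. So $K_a(\Star\sigma)=0$ for $a\geq 2$, and $K_1(\Star\sigma)_j$ is naturally isomorphic to
$$X_\sigma:=\ker\big(\omega:\field(\Star\sigma)_{j-1}\to\field(\Star\sigma)_j\big).$$
Let $Z$ be the space of all families $(u_v)\in\bigoplus_{v\in[n]} X_v$ such that, for every edge $\{v,w\}$, the elements $u_v$ and $u_w$ have the same restriction to the star of that edge. Let $L$ be the image of the restriction map
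$$K_0(\Delta)_j\longrightarrow\bigoplus_{v\in[n]}K_0(\Star v)_j.$$

\begin{proposition}\label{global}
We have
\begin{align*}
g_j(\Delta)&\geq\binom{d+1}{j}\,b_j+\dim L-\dim Z,\\
\dim K_0(\Delta)_j&\geq\binom{d+1}{j}\,\beta_{j-1}+\dim L-\dim Z.
\end{align*}
If $\beta_{j-2}=0$, then $K_1(\Delta)_j$ embeds in $Z$.
\end{proposition}

\proof
For $p\geq 0$, let $P^p=\bigoplus_{\sigma\in\Delta,\,|\sigma|=p}\field[\Star\sigma]$, so that $P^0=\field[\Delta]$. The restriction maps, taken with the signs of the simplicial coboundary, make $P$ a complex of modules. In a multidegree with support $\tau\in\Delta$, it is the augmented cochain complex of $\Star\tau$, which is acyclic unless $\tau=\emptyset$. Thus $H^p(P)=\tilde H^{p-1}(\Delta)$, concentrated in degree zero.

Tensor $P$ with the Koszul complex of $\Theta,\omega$ and take the homogeneous part of degree $j$. Give $P^p\otimes\bigwedge^a\field^{d+1}$ total degree $p-a$, and let $\mathbb{H}$ be the cohomology of the total complex. If we first take the cohomology of $P$, then only $a=j$ contributes, and so
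$$\dim\mathbb{H}^{-a}=\binom{d+1}{j}\beta_{j-1-a}\qquad\mbox{for all } a\geq 0.$$

The other spectral sequence has $E_1^{p,-a}=\bigoplus_{|\sigma|=p}K_a(\Star\sigma)_j$, which vanishes when $p\geq 1$ and $a\geq 2$. Let $I\subseteq Z$ be the image of $K_1(\Delta)_j$ in $\bigoplus_vX_v$. In total degree $-a\leq -1$ only the term with $p=0$ occurs, and the only differential leaving these terms that can be nonzero is $K_1(\Delta)_j\to\bigoplus_v X_v$. Therefore
$$\dim K_a(\Delta)_j=\dim\mathbb{H}^{-a}\ \ (a\geq 2),\qquad \dim K_1(\Delta)_j=\dim\mathbb{H}^{-1}+\dim I.$$
This proves the last assertion. In total degree zero there are two terms, $E_2^{0,0}=\ker(K_0(\Delta)_j\to L)$ and $E_2^{1,-1}=Z/I$. Hence
$$\dim K_0(\Delta)_j\geq\dim\mathbb{H}^0+\dim L-\dim Z+\dim I,$$
which gives the second inequality. The first one follows because $g_j(\Delta)=\sum_a(-1)^a\dim K_a(\Delta)_j$.
\endproof

The next lemma is the source of the factor $d-j+1$ in Theorem \ref{almost}.

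\begin{lemma}\label{spread}
$(d-j+1)\dim Z\leq\sum_{v}\dim X_v$.
\end{lemma}

\proof
Let $u=(u_v)\in Z$, and let $F$ be a face with $d-j+1$ vertices. The restriction $u_F$ of $u_v$ to $\field(\Star F)$ is the same for all $v\in F$. Multiplication by $x_{F\setminus\{v\}}$ on $\field(\Star v)$ factors through $\field(\Star F)$, so $u_F=0$ implies $x_{F\setminus\{v\}}u_v=0$. By (F1) and (F2), the monomials $x_{F\setminus\{v\}}$ with $F\ni v$ span $\field(\Star v)_{d-j}$. Thus, by (F3), if all $u_F$ vanish then $u=0$.

It follows that the dual space of $Z$ has a basis $\phi_1,\ldots,\phi_N$ in which each $\phi_i(u)$ depends only on $u_{F_i}$ for some face $F_i$ with $d-j+1$ vertices. For a fixed vertex $v$, the functionals $\phi_i$ with $v\in F_i$ are linearly independent and factor through the projection $Z\to X_v$. So there are at most $\dim X_v$ of them. Now sum over $v$.
\endproof

\section{Carriers}

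The goal of this section is to bound $\dim Z$ in terms of an auxiliary complex. Let $\widehat\Delta$ consist of all sets $\sigma\subseteq[n]$ such that every subset of $\sigma$ with at most $j+1$ elements is a face of $\Delta$. This complex contains $\Delta$ and may have much larger dimension. The two complexes have the same faces with at most $j+1$ vertices, so $\field[\lk v]$ and $\field[\lk_{\widehat\Delta}v]$ agree in degrees at most $j$.

\begin{definition}\label{carrier}
A subcomplex $\Gamma\subseteq\widehat\Delta$ is a {\bf carrier} if
\begin{itemize}
\item[{\rm (a)}] every missing face of $\Gamma$ has at most $j+1$ vertices, and
\item[{\rm (b)}] for every $v\in[n]$, each $(d-2)$-cycle of $\lk_\Delta v$ is homologous in $\lk_{\widehat\Delta}v$ to a cycle of $\lk_\Gamma v$.
\end{itemize}
If $v$ is not a vertex of $\Gamma$, then the only cycle of $\lk_\Gamma v$ is understood to be zero.
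\end{definition}

For instance, $\widehat\Delta$ is a carrier. We need the following description of the top degree of an Artinian reduction, due to Lee \cite{Lee} and to Tay and Whiteley \cite{TW}; see also \cite{KX}. Let $\Lambda$ be a complex and let $\Theta'$ be a sequence of $D$ generic linear forms. For every simplicial $(D-1)$-cycle $z=\sum_F z_FF$ of $\Lambda$, there is a unique linear functional $\int_z$ on $(\field[\Lambda]/(\Theta'))_D$ such that
$$\int_zx_F=\frac{z_F}{\det(\Theta'|_F)}\qquad\mbox{for all $F\in\Lambda$ with $|F|=D$},$$
and every linear functional on this space arises in this way. (Only the $(D-1)$-skeleton of $\Lambda$ is involved.) By uniqueness, $\int_z$ is linear in $z$, and it factors through the restriction to any subcomplex that contains the support of $z$.

\begin{proposition}\label{kernel}
If $\Gamma$ is a carrier, then
$$\dim Z\leq\frac{j}{d-j+1}\,f_{j-1}(\Gamma).$$
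\end{proposition}

\proof
Fix a vertex $v$. Put $D=d-1$, $\Lambda=\lk_\Delta v$, $\widehat\Lambda=\lk_{\widehat\Delta}v$, and $\Lambda'=\lk_\Gamma v$. By (F2), an element $u\in X_v$ may be regarded as an element of degree $j-1$ of $\field[\widehat\Lambda]/(\Theta')$ with $\omega'u=0$. Suppose that $u$ restricts to zero in $\field[\Lambda']/(\Theta')$, where this ring is taken to be zero if $v$ is not a vertex of $\Gamma$. We claim that $u=0$.

Let $y=uq$, where $q$ is any form of degree $d-j$. Then $y$ has degree $D$ and $\omega'y=0$. Let $E$ be a face of $\widehat\Lambda$ with $D+1$ vertices. The ring $\field[x_i:i\in E]/(\Theta')$ is a polynomial ring in the single variable $\omega'$, so $y$ restricts to zero in it. In degree $D$ this ring coincides with $\field[\partial E]/(\Theta')$. Therefore $\int_{\partial E}y=0$, and by linearity $\int_{\partial w}y=0$ for every $D$-chain $w$ of $\widehat\Lambda$.

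Now let $z$ be a $(D-1)$-cycle of $\Lambda$. By condition (b), $z=z'+\partial w$ with $z'$ a cycle of $\Lambda'$. As $y$ restricts to zero on $\Lambda'$, we obtain $\int_zy=0$. This holds for all $z$, so $uq=0$ in $\field[\Lambda]/(\Theta')$. It holds for all $q$, so $u=0$ by (F3).

Thus $X_v$ embeds in $(\field[\Lambda']/(\Theta'))_{j-1}$. By (F1), $\dim X_v$ is at most the number of faces of $\Gamma$ that have $j$ vertices and contain $v$. Hence $\sum_v\dim X_v\leq jf_{j-1}(\Gamma)$, and Lemma \ref{spread} completes the proof.
\endproof

In a carrier that is minimal under inclusion, every small face is needed for a homological reason.

\begin{lemma}\label{minimal}
Let $\Gamma$ be a minimal carrier, and let $G$ be a nonempty face of $\Gamma$ with $|G|\leq j$. Then there is a vertex $v$, possibly in $G$, such that $G^+:=G\cup\{v\}$ is a face of $\Gamma$ and
$$\tilde H_{d-1-|G^+|}(\lk_\Gamma G^+)\neq 0.$$
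\end{lemma}

\proof
The complex $\Gamma'=\{\sigma\in\Gamma:\sigma\not\supseteq G\}$ satisfies (a), so it violates (b) at some vertex $v$. Since $\Gamma$ satisfies (b), the map $\tilde H_{d-2}(\lk_{\Gamma'}v)\to\tilde H_{d-2}(\lk_\Gamma v)$ is not surjective. In particular the two links differ, and so $G^+\in\Gamma$. If $G=\{v\}$, we are done. Otherwise $\lk_{\Gamma'}v$ is obtained from $\lk_\Gamma v$ by removing the faces that contain $G\setminus\{v\}$, and
$$0\neq H_{d-2}(\lk_\Gamma v,\lk_{\Gamma'}v)\cong\tilde H_{d-1-|G^+|}(\lk_\Gamma G^+).$$
\endproof

\section{Complexes without large missing faces}

In this section we bound $\dim L$ from below. We start by showing that if a complex has homology in a high degree and no large missing faces, then its face ring survives division by many extra linear forms. The proof is a regularity computation in the spirit of \cite{EHU}.

\begin{lemma}\label{survive}
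Let $\Lambda$ be a complex whose missing faces have at most $j+1$ vertices, and assume that $\tilde H_{D-1}(\Lambda)\neq 0$. Let $m\geq 0$ satisfy $j(m+1)\leq D$. Then the quotient of $\field[\Lambda]$ by any $D+m$ or fewer linear forms is nonzero in degree $j$.
\end{lemma}

\proof
Write $R=\field[\Lambda]=S/I_\Lambda$ with $S$ a polynomial ring. Let $U\subseteq S_1$ be a subspace of dimension at most $D+m$, and suppose that $(R/UR)_j=0$. Then $R$ is a finite module over the polynomial ring $Q$ generated by $U$. Since $R$ has Krull dimension at least $D$, we have $\dim U=D+s$ with $0\leq s\leq m$.

By Hochster's formula \cite[Section II.4]{St96}, the $D$-th local cohomology module of $R$ is nonzero in degree zero. Local duality over $Q$ gives $\Ext^s_Q(R,Q)_{-D-s}\neq 0$. Hence $\Tor^Q_s(R,\field)$ is nonzero in some degree at least $D+s$.

We now bound this degree from above. Put $\bar S=S/US$. The Koszul complex of $U$ shows that $\Tor^Q_i(R,\field)\cong\Tor^S_i(R,\bar S)=:T_i$. Tensoring the Taylor resolution of $R$ with $\bar S$ gives a complex $F$ of free $\bar S$-modules with homology $T_i$, in which $F_0=\bar S$ and $F_i$ is generated in degrees at most $i(j+1)$. Let $B_i\subseteq C_i\subseteq F_i$ be its boundaries and cycles. We prove by induction that
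$$\reg C_i\leq i(j+1)\qquad\mbox{and}\qquad \reg T_i\leq i(j+1)+j-1,$$
where $\reg$ is Castelnuovo--Mumford regularity over $\bar S$.

The first inequality implies the second. Indeed, it shows that $T_i$ is generated in degrees at most $i(j+1)$. Being a module over $R/UR$, $T_i$ is annihilated by all forms of degree $j$. So $T_i$ has finite length and vanishes in degrees above $i(j+1)+j-1$. For $i=0$ the first inequality is clear. For the inductive step, apply \cite[Corollary 20.19]{Eis} to
$$0\to B_i\to C_i\to T_i\to 0\qquad\mbox{and}\qquad 0\to C_{i+1}\to F_{i+1}\to B_i\to 0.$$
The first sequence gives $\reg B_i\leq i(j+1)+j$, and then the second gives $\reg C_{i+1}\leq(i+1)(j+1)$.

Taking $i=s$, we conclude that $D+s\leq s(j+1)+j-1$. Thus $D<j(s+1)\leq j(m+1)$, a contradiction.
\endproof

\begin{proposition}\label{cokernel}
Let $j\geq 3$ and $d\geq 3j^2$. If $\Gamma$ is a minimal carrier, then
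$$\dim L\geq\frac{f_{j-1}(\Gamma)}{4\,(32j^2)^j}.$$
\end{proposition}

\proof
Write $f=f_{j-1}(\Gamma)$. Fix a linear order on $[n]$; it will later be chosen at random. For distinct sets $G$ and $G'$ of the same size, write $G'>G$ if the largest element of their symmetric difference lies in $G'$.

Call a face $G\in\Gamma$ with $j$ vertices {\em good} if there is a vertex $w$ of $\Gamma$ such that, in $K_0(\Star_\Gamma w)_j$, the monomial $x_G$ is not a linear combination of the monomials $x_{G'}$ with $G'>G$. The monomials of the good faces have linearly independent images in $L$. To see this, note that every face of $\Star_\Gamma w$ with at most $j$ vertices lies in $\Star_\Delta w$. So a linear relation in $L$ holds in each $K_0(\Star_\Gamma w)_j$, and the smallest face occurring in the relation is not good. It therefore suffices to find an order with many good faces.

For a face $G\in\Gamma$ with $j$ vertices, let $N(G)$ be the number of vertices of $\lk_\Gamma G$. Let $N^-(G)$ of them precede $\min G$, and put $N^+(G)=N(G)-N^-(G)$. Set
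$$r=\left\lfloor\frac{d-j-1}{j}\right\rfloor-3.$$
Since $d\geq 3j^2\geq 8j+3$, we have
\begin{equation}\label{r}
r+1\geq\frac{d-4j-1}{j}\geq\frac{d+1}{2j}.
\end{equation}

\medskip\noindent{\it Step 1: if $N^+(G)\leq r$, then $G$ is good.}
Take $G^+$ from Lemma \ref{minimal}, and put $\Lambda=\lk_\Gamma G^+$ and $D=d-|G^+|\geq d-j-1$. Then $\Lambda\subseteq\lk_\Gamma G$ and $\tilde H_{D-1}(\Lambda)\neq 0$. The missing faces of $\Lambda$ have at most $j+1$ vertices, because this property passes from $\Gamma$ to its links.

Let $\Lambda_0$ be the subcomplex of $\Lambda$ induced on the vertices that precede $\min G$, and let $\Sigma$ be the join of $\Lambda_0$ with the full simplex on $G$. For $w\in G$ we have $\Sigma\subseteq\Star_\Gamma w$. The set $G$ consists of the last $j$ vertices of $\Sigma$, so every $x_{G'}$ with $G'>G$ vanishes in $\field[\Sigma]$. Thus it is enough to show that $x_G\neq 0$ in $K_0(\Sigma)$.

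By Gaussian elimination, the span of $\Theta,\omega$ has a basis consisting of forms $x_g-\lambda_g$ for $g\in G$ and a set $U_0$ of $d+1-j$ further forms. Here the $\lambda_g$ and the forms in $U_0$ involve only variables outside $G$, and their coefficients are again algebraically independent. We obtain
$$K_0(\Sigma)\cong\field[\Lambda_0]/(U_0),\qquad x_G\mapsto\prod_{g\in G}\lambda_g.$$
This ring is the quotient of $\field[\Lambda]$ by $U_0$ and at most $r$ variables, that is, by at most $d+1-j+r\leq D+r+2$ linear forms. Since $j(r+3)\leq D$, Lemma \ref{survive} with $m=r+2$ shows that it is nonzero in degree $j$. The $\lambda_g$ are generic over a field of definition of this ring. If their product were zero, then every product of $j$ linear forms would be zero. Hence $x_G\neq 0$.

\medskip\noindent{\it Step 2: we have}
\begin{equation}\label{bad}
\sum_{G\text{ not good}}N^-(G)\leq 2(d+1)f.
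\end{equation}
Call a face $E\in\Gamma$ with $j+1$ vertices {\em redundant} if, in $K_0(\Gamma)_{j+1}$, the monomial $x_E$ is a linear combination of the monomials $x_{E'}$ with $E'>E$. By (F1), the monomials of the other faces of this size form a basis of $K_0(\Gamma)_{j+1}$. As
$$\dim K_0(\Gamma)_{j+1}\geq\dim\field[\Gamma]_{j+1}-(d+1)\dim\field[\Gamma]_j\geq f_j(\Gamma)-(d+1)\dim\field[\Gamma]_j,$$
there are at most $(d+1)\dim\field[\Gamma]_j$ redundant faces.

By Lemma \ref{minimal}, the link of a face of $\Gamma$ with $i$ vertices, $1\leq i<j$, has at least $d-j$ vertices. Hence $(d-j)f_{i-1}(\Gamma)\leq jf_i(\Gamma)$ for these $i$. Since $d-j\geq 2j^2$, this gives
$$\dim\field[\Gamma]_j=\sum_{i=1}^j\binom{j-1}{i-1}f_{i-1}(\Gamma)\leq\Big(1+\frac{j}{d-j}\Big)^{j-1}f\leq 2f.$$
So there are at most $2(d+1)f$ redundant faces.

Suppose now that $G$ is not good and that $w$ is a vertex of $\lk_\Gamma G$ with $w<\min G$. We show that $G\cup\{w\}$ is redundant. Different pairs $(G,w)$ give different faces, so this will prove (\ref{bad}). In $K_0(\Star_\Gamma w)$, the monomial $x_G$ is a combination of monomials $x_{G'}$ with $G'>G$. Multiplying by $x_w$, we find that in $K_0(\Gamma)$ the monomial $x_wx_G$ is a combination of the corresponding $x_wx_{G'}$.

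If $w\notin G'$, then $G'\cup\{w\}>G\cup\{w\}$. If $w\in G'$, use the linear forms to rewrite $x_wx_{G'}$ as a combination of monomials $x_zx_{G'}$ with $z\notin G'$. Let $y\in G'$ be the largest element of the symmetric difference of $G$ and $G'$. It exceeds every element of the nonempty set $G\setminus G'$, and hence also exceeds $w$. Thus $y$ lies in $G'\cup\{z\}$ but not in $G\cup\{w\}$, while $(G\cup\{w\})\setminus(G'\cup\{z\})\subseteq G\setminus G'$. It follows that $G'\cup\{z\}>G\cup\{w\}$, as required.

\medskip\noindent{\it Step 3: a random order.}
Choose the order uniformly at random. Call $G$ {\em large} if $N(G)+j\geq 16j(d+1)$, and {\em small} otherwise. This notion does not depend on the order.

Assume first that at least $3f/4$ faces are large. We have $N^-(G)<8(d+1)$ only if some element of $G$ is among the first $8(d+1)$ of the $N(G)+j$ vertices of $\Star_\Gamma G$. For a large face this has probability at most $1/2$. So for some order, at least $3f/8$ faces satisfy $N^-(G)\geq 8(d+1)$. By (\ref{bad}), at most $f/4$ of them fail to be good. This leaves at least $f/8$ good faces, which is more than we need.

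Otherwise at least $f/4$ faces are small. Let $G$ be one of them. If $N(G)\leq r$, then $G$ is good for every order by Step 1. If $N(G)>r$, then $N^+(G)\leq r$ exactly when $G$ is contained in the last $r+j$ vertices of $\Star_\Gamma G$. By (\ref{r}), this has probability
$$\binom{r+j}{j}\Big/\binom{N(G)+j}{j}\geq\Big(\frac{r+1}{N(G)+1}\Big)^j\geq(32j^2)^{-j}.$$
By Step 1, the expected number of good faces is at least $(32j^2)^{-j}f/4$.
\endproof

\section{The lower bound theorems}

Let $j\geq 3$ and $d\geq 3j^2$, and fix a minimal carrier $\Gamma$. Comparing Propositions \ref{kernel} and \ref{cokernel} yields
\begin{equation}\label{key}
\dim Z\leq\frac{c_j}{d-j+1}\,\dim L.
\end{equation}
For $j\geq 3$ we have $(100/32)^j\geq 9j$, and so $(10j)^{2j}\geq 9j(32j^2)^j\geq 2c_j+j$. Therefore
\begin{equation}\label{half}
\frac{c_j}{d-j+1}\leq\frac12\qquad\mbox{whenever } d\geq(10j)^{2j}.
\end{equation}

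\medskip\noindent{\it Proof of Theorem \ref{main}: \ }
By (\ref{key}) and (\ref{half}), $\dim L-\dim Z\geq 0$. The first inequality of Proposition \ref{global} now gives (\ref{kalai}). The ring $K_0(\Delta)$ is a quotient of a polynomial ring in $n-d-1$ variables, so $\dim K_0(\Delta)_j\leq\binom{n-d+j-2}{j}$. Hence the second inequality of Proposition \ref{global} gives (\ref{kuehnel}).
\endproof

\medskip\noindent{\it Proof of Theorem \ref{almost}: \ }
Since $\Delta$ is Cohen--Macaulay, $\beta_{j-2}=0$, and the kernel and cokernel of $\omega$ are $K_1(\Delta)_j$ and $K_0(\Delta)_j$. The former embeds in $Z$ by Proposition \ref{global}, and the latter maps onto $L$. Now apply (\ref{key}).
\endproof

\medskip\noindent{\it Proof of Corollary \ref{equality}: \ }
If $g_j=0$, then the kernel and cokernel of $\omega:\field(\Delta)_{j-1}\to\field(\Delta)_j$ have the same dimension. By Theorem \ref{almost} and (\ref{half}), both are zero. So $\omega:\field(\Delta)_{i-1}\to\field(\Delta)_i$ is surjective for all $i\geq j$. As $\field(\Delta)$ is Gorenstein, it is injective for all $i\leq d+1-j$. Thus $\Delta$ has the weak Lefschetz property. Murai and Nevo \cite{MN} proved that in characteristic zero, a $(d-1)$-dimensional homology sphere with the weak Lefschetz property and with $h_{j-1}=h_j$ for some $j\leq d/2$ bounds a homology ball with no interior faces of dimension at most $d-j$.
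\endproof

\medskip\noindent{\it Proof of Theorem \ref{missing}: \ }
Here $\widehat\Delta=\Delta$. Each vertex link has dimension $d-2$, so its fundamental cycle is homologous only to itself, and this cycle involves every facet of the link. Hence $\Delta$ is the only carrier. By (\ref{key}), (\ref{half}), and Proposition \ref{cokernel},
$$\dim L-\dim Z\geq\frac{\dim L}{2}\geq\frac{f_{j-1}(\Delta)}{8\,(32j^2)^j},$$
and the result follows from Proposition \ref{global}.
\endproof

\smallskip\noindent{\bf Remark} \;\;
Sections 2 and 3 place no restriction on the dimension beyond $d>j$. For example, suppose that for each vertex $v$, all $(d-2)$-cycles of $\lk v$ bound in $\lk_{\widehat\Delta}v$. Then $\{\emptyset\}$ is a carrier, so $Z=0$, and (\ref{kalai}) and (\ref{kuehnel}) hold whatever the value of $d$. The restriction on $d$ in Theorem \ref{main} comes from the small fraction in Proposition \ref{cokernel}, and a loss of this kind is unavoidable there. If $\Delta$ is the join of $t$ boundaries of $j$-simplices, then $d=tj$, the only carrier is $\Delta$, and $\dim L\leq\binom{t+j-2}{j}$. On the other hand, $f_{j-1}(\Delta)=\binom{t(j+1)}{j}$, so for large $t$ the ratio $\dim L/f_{j-1}(\Delta)$ is at most about $(j+1)^{-j}$. To reach degrees $j$ that grow like a power of $d$ by this method, one would need a sharper bound on $\dim Z$ than Proposition \ref{kernel}.

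{\small
\begin{thebibliography}{99}

\bibitem{Ad} K.~Adiprasito, Combinatorial Lefschetz theorems beyond positivity, arXiv:1812.10454.

\bibitem{APP} K.~Adiprasito, S.~A.~Papadakis, and V.~Petrotou, Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles, arXiv:2101.07245.

\bibitem{AY} K.~Adiprasito and G.~Yashfe, The partition complex: an invitation to combinatorial commutative algebra, in: Surveys in Combinatorics 2021, Cambridge University Press, 2021.

\bibitem{Bac} K.~Baclawski, Cohen--Macaulay connectivity and geometric lattices, European J. Combin. 3 (1982), 293--305.

\bibitem{BD} B.~Bagchi and B.~Datta, On stellated spheres and a tightness criterion for combinatorial manifolds, European J. Combin. 36 (2014), 294--313.

\bibitem{BL} L.~J.~Billera and C.~W.~Lee, A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes, J. Combin. Theory Ser. A 31 (1981), 237--255.

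\bibitem{Eis} D.~Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry, Springer, 1995.

\bibitem{EHU} D.~Eisenbud, C.~Huneke, and B.~Ulrich, The regularity of Tor and graded Betti numbers, Amer. J. Math. 128 (2006), 573--605.

\bibitem{Fog} A.~Fogelsanger, The generic rigidity of minimal cycles, Ph.D. thesis, Cornell University, 1988.

\bibitem{Ka87} G.~Kalai, Rigidity and the lower bound theorem I, Invent. Math. 88 (1987), 125--151.

\bibitem{KLS} K.~Karu, M.~Larson, and A.~Stapledon, Differential operators, anisotropy, and simplicial spheres, preprint, 2024.

\bibitem{KX} K.~Karu and E.~Xiao, On the anisotropy theorem of Papadakis and Petrotou, Algebr. Comb. 6 (2023), 1313--1330.

\bibitem{LNS} M.~Larson, I.~Novik, and A.~Stapledon, Determinants of Hodge--Riemann forms, arXiv:2408.02737.

\bibitem{Lee} C.~W.~Lee, P.L.-spheres, convex polytopes, and stress, Discrete Comput. Geom. 15 (1996), 389--421.

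\bibitem{Lutz} F.~H.~Lutz, Triangulated manifolds with few vertices: combinatorial manifolds, arXiv:math/0506372.

\bibitem{Mu} S.~Murai, Tight combinatorial manifolds and graded Betti numbers, Collect. Math. 66 (2015), 367--386.

\bibitem{MN} S.~Murai and E.~Nevo, On the generalized lower bound conjecture for polytopes and spheres, Acta Math. 210 (2013), 185--202.

\bibitem{Ne08} E.~Nevo, Rigidity and the lower bound theorem for doubly Cohen--Macaulay complexes, Discrete Comput. Geom. 39 (2008), 411--418.

\bibitem{Ne09} E.~Nevo, Remarks on missing faces and generalized lower bounds on face numbers, Electron. J. Combin. 16(2) (2009), R8.

\bibitem{N98} I.~Novik, Upper bound theorems for homology manifolds, Israel J. Math. 108 (1998), 45--82.

\bibitem{NS-Gor} I.~Novik and E.~Swartz, Gorenstein rings through face rings of manifolds, Compos. Math. 145 (2009), 993--1000.

\bibitem{NS-Soc} I.~Novik and E.~Swartz, Socles of Buchsbaum modules, complexes and posets, Adv. Math. 222 (2009), 2059--2084.

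\bibitem{NZ} I.~Novik and H.~Zheng, Lower bounds on the $g$-numbers of spheres without large missing faces, arXiv:2604.16905.

\bibitem{PP} S.~A.~Papadakis and V.~Petrotou, The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815.

\bibitem{Sch} P.~Schenzel, On the number of faces of simplicial complexes and the purity of Frobenius, Math. Z. 178 (1981), 125--142.

\bibitem{St80} R.~P.~Stanley, The number of faces of a simplicial convex polytope, Adv. Math. 35 (1980), 236--238.

\bibitem{St96} R.~P.~Stanley, Combinatorics and Commutative Algebra, second edition, Birkh\"auser, 1996.

\bibitem{Sw06} E.~Swartz, $g$-elements, finite buildings and higher Cohen--Macaulay connectivity, J. Combin. Theory Ser. A 113 (2006), 1305--1320.

\bibitem{TW} T.-S.~Tay and W.~Whiteley, A homological interpretation of skeletal rigidity, Adv. in Appl. Math. 25 (2000), 102--151.

\end{thebibliography}
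}

\end{document}
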